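\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}

\title{Markovian BSDE systems with continuous drivers,\\ degenerate diffusions and related differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Hamad\`ene, Lepeltier and Peng proved in 1997 that a system of Markovian BSDEs with a continuous driver of linear growth has a solution which is a function of time and of the current state, provided that the forward diffusion satisfies a domination condition. We settle the question of whether this condition can be dropped. It can if the coefficients of the diffusion are real analytic, however degenerate they are. It cannot if they are only $C^\infty$. We construct a system of two equations with a bounded H\"older driver and no Markovian solution. We also construct a stochastic differential game with drift control which satisfies the generalized Isaacs condition, with a unique and Lipschitz selector, and has no Markovian Nash equilibrium. For a deterministically time-changed real Brownian motion we give a necessary and sufficient condition for solvability.

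\bigskip
{\bf MSC 2020} Classification. 60H10; 60H30; 35K65; 35H10; 91A15.

\bigskip
{\bf KEY WORDS AND PHRASES.} Systems of BSDEs; continuous drivers; decoupled mild solutions; degenerate diffusions; Markovian Nash equilibria.

\section{Introduction}

Backward stochastic differential equations (BSDEs) with a Lipschitz driver are well-posed in any dimension, by the theorem of E.~Pardoux and S.~Peng \cite{PP}. In the Markovian case they take the form
\begin{equation}\label{BSDE}
\left\{\begin{array}{rcl}
X_t&=&x_0+\int_0^t\mu(r,X_r)dr+\int_0^t\sigma(r,X_r)dW_r,\\[3pt]
Y_t&=&g(X_T)+\int_t^Tf(r,X_r,Y_r,Z_r)dr-\int_t^TZ_rdW_r,
\end{array}\right.
\end{equation}
with $Y$ taking values in $\R^n$. For Lipschitz $f$ one has $(Y_t,Z_t)=(u,v)(t,X_t)$ for some Borel functions $u,v$, see \cite{EPQ}. We call such a couple a {\it Markovian solution}. It solves, in a generalized sense, the semilinear system
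\begin{equation}\label{PDE}
\partial_tu+\tfrac12{\rm Tr}(\sigma\sigma^\top\nabla^2u)+\mu\cdot\nabla u+f(\cdot,\cdot,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=g.
\end{equation}

Nonzero-sum stochastic differential games lead to systems whose driver is in general no better than continuous in $(y,z)$. Their Markovian solutions correspond to Nash equilibria in feedback form. For $n=1$, the monotone approximation of \cite{LSM} produces a Markovian solution for every continuous driver of linear growth, whatever the diffusion. For $n\ge2$ there is no comparison principle.

The basic result for systems is due to S.~Hamad\`ene, J.-P.~Lepeltier and S.~Peng \cite{HLP}, who obtained a Markovian solution under an {\it $L^2$-domination} condition. Roughly speaking, the occupation measure of the diffusion restarted at a later point must have a locally square integrable density with respect to that of $X$. In \cite{HM1} and \cite{HM2} this method was extended to games with unbounded coefficients and to bang-bang games. The recent paper \cite{HSW} treats an infinite horizon under a local $L^q$-domination condition. Other approaches, such as \cite{BG} for relaxed controls and \cite{XZ} for quadratic systems, assume uniform ellipticity. To our knowledge, the following question has remained open.

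\begin{quote}
{\it Does every system \eqref{BSDE} with a continuous driver of linear growth have a Markovian solution, with no nondegeneracy or domination assumption on $X$? Does every corresponding game have a Markovian Nash equilibrium?}
\end{quote}
The answer is positive when $\sigma$ is uniformly elliptic, and also when $\sigma=0$, by Peano's theorem. We show that it is positive for all real analytic coefficients $\mu,\sigma$, and negative for $C^\infty$ coefficients.

Since $u$ need not have any regularity, we rely on the idea behind the {\it decoupled mild solutions} of A.~Barrasso and F.~Russo \cite{BR}, who deal with one equation and a Lipschitz driver. They treat $v$ as a separate unknown, and identify it through the linear equations satisfied by $u$ and by the products $u\psi$, where $\psi$ is a family of coordinates. We use this idea in two directions. First, $v$ is recovered from $u$, so that only compactness of $u$ is needed for existence. Second, $u$ can be recovered from the generalized gradients of the products $u\psi$. This turns a system whose driver depends on $y$ into an equivalent one whose driver depends only on $z$, and then into a game.

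Two ingredients of the counterexample have a history. The amplification of arbitrarily small data by a non-Lipschitz ODE underlies the failure of Peano's theorem in Banach spaces, see \cite{D,G}. Those examples use infinitely many coordinates or a nonlocal vector field, whereas our nonlinearity acts pointwise on two real unknowns. The other ingredient is that a function with values $\pm1$ can be weakly close to zero without being zero. This is classical in the calculus of variations, and an obstruction of the same nature appears in the discrete time game of \cite{LM}.

After the notations of Section \ref{S2}, Section \ref{S3} gives the decoupled formulation. In Section \ref{S4}, Theorem \ref{ThAC} proves existence under a qualitative absolute continuity hypothesis, and Theorem \ref{ThAn} shows that analytic diffusions always satisfy it. Section \ref{S5} contains the main construction, Theorem \ref{ThCounter}, and its version with a driver depending only on $z$, Proposition \ref{PropZ}. In Section \ref{S6}, Theorem \ref{ThClock} characterizes solvability for time-changed Brownian motions, and Theorems \ref{ThGameYes} and \ref{ThGameNo} answer the question for games. Two auxiliary estimates are proved in the appendices. The initial point $x_0$ is fixed throughout, and the negative results concern Markovian solutions and strategies only.

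\section{Preliminaries and notations}\label{S2}

\begin{itemize}
\item $T>0$ is fixed. $W$ is a $d'$-dimensional Brownian motion with augmented filtration $(\F_t)$.
\item $\mu$ and $\sigma$ are Borel on $[0,T]\times\R^d$. They are locally Lipschitz and of linear growth in $x$, uniformly in $t$. $X^{s,x}$ is the forward diffusion started from $x$ at time $s$, $X:=X^{0,x_0}$, and $P_{s,t}\phi(x):=\E[\phi(X^{s,x}_t)]$.
\item The {\bf potential kernel} is $U(s,x;A):=\E\int_s^T1_A(r,X^{s,x}_r)dr$. We write $U\phi(s,x)$ for the integral of $\phi$, and we set $m:=U(0,x_0;\cdot)$. For Borel $\phi\ge0$, the Markov property gives
\begin{equation}\label{mU}
U\phi(t,X_t)=\E\Big[\int_t^T\phi(r,X_r)dr\Big|\F_t\Big],\qquad \int U\phi\,dm\le T\int\phi\,dm.
\end{equation}
\item In a solution $(Y,Z)$ of a BSDE, $Y$ is continuous and adapted with $\sup_t|Y_t|\in L^2$, and $Z$ is progressive and belongs to $L^2(dt\otimes d\PP)$.
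\item A function is {\bf almost Lipschitz} if it is bounded and H\"older continuous of every order less than $1$, jointly in all its variables.
\item {\bf Measurable selection} refers to von Neumann's theorem in the following form. A Borel subset of a product of Polish spaces, whose sections are nonempty a.e.\ for some finite measure, has a Borel selection defined a.e.
\end{itemize}

\section{Markovian solutions and their decoupled formulation}\label{S3}

\begin{hypothesis}\label{HypG}
The functions $g:\R^d\to\R^n$ and $f:[0,T]\times\R^d\times\R^n\times\R^{n\times d'}\to\R^n$ are Borel, $g(X_T)\in L^2$, and
\[|f(t,x,y,z)|\le\eta(t,x)+K(|y|+|z|)\]
for a constant $K$ and a finite function $\eta\in L^2(m)$.
\end{hypothesis}

\begin{definition}
A couple $(u,v)$ of Borel functions is a {\bf Markovian solution} of $BSDE(f,g)$ if the backward equation in \eqref{BSDE} has a solution such that $(Y_t,Z_t)=(u,v)(t,X_t)$, $dt\otimes d\PP$ a.e.
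\end{definition}

The next statement is a Brownian form of the identification result of \cite{BR}. We include the proof.

\begin{proposition}\label{PropLin}
Let $g(X_T)\in L^2$ and $F\in L^2(m;\R^n)$. Let $(Y,Z)$ solve the BSDE with terminal value $g(X_T)$ and driver $F(t,X_t)$.
\begin{enumerate}
\item For every $t$ we have $Y_t=u_F(t,X_t)$ a.s., where
\begin{equation}\label{mild}
u_F(s,x):=P_{s,T}g(x)+UF(s,x),
\end{equation}
with the value $0$ where the integrals diverge. Moreover $Z_t=v_F(t,X_t)$ a.e.\ for some $v_F\in L^2(m)$.
\item For two sources $F,F'$ and the same $g$,
\begin{equation}\label{energy}
\int|v_F-v_{F'}|^2dm\le2\int(u_F-u_{F'})\cdot(F-F')\,dm.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\Xi_t:=g(X_T)+\int_t^TF(r,X_r)dr=Y_t+\int_t^TZ_rdW_r$. Conditioning on $\F_t$ gives \eqref{mild}. Multiplying first by an increment of $W$ gives, for $t\le T-\varepsilon$,
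\[
\frac1\varepsilon\E\Big[\int_t^{t+\varepsilon}Z_rdr\Big|\F_t\Big]=\frac1\varepsilon\E\big[\Xi_t(W_{t+\varepsilon}-W_t)^\top\big|\F_t\big].
\]
By the Markov property, the right-hand side is a Borel function of $(t,X_t)$. The left-hand side, extended by $0$ for $t>T-\varepsilon$, tends to $Z$ in $L^2(dt\otimes d\PP)$ as $\varepsilon\to0$. Functions of $(t,X_t)$ form a closed subspace, so $v_F$ exists. Item 2 follows from It\^o's formula for $|Y-Y'|^2$.
\end{proof}

\begin{remark}\label{RemFix}
The Markovian solutions are therefore, up to $m$-null sets, the couples $(u_F,v_F)$ such that $F\in L^2(m)$ and $F=f(\cdot,\cdot,u_F,v_F)$ $m$-a.e. If $f$ is Lipschitz in $(y,z)$, every Picard iterate is a function of $(t,X_t)$, so the unique solution given by \cite{PP} is Markovian.
\end{remark}

\section{Existence without domination}\label{S4}

\subsection{Absolutely continuous potentials}

\begin{hypothesis}\label{HypAC}
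There is a $\sigma$-finite measure $\nu$ on $[0,T]\times\R^d$ such that $U(s,x;\cdot)\ll\nu$ for $m$-a.e.\ $(s,x)$.
\end{hypothesis}

No integrability of the densities is required, and $\nu$ may be singular. To cover discontinuous drivers as well, we set
\[
\mathcal Kf(t,x,y,z):=\bigcap_{\varepsilon>0}\overline{\rm conv}\,\{f(t,x,y',z'):|y'-y|+|z'-z|<\varepsilon\}.
\]

\begin{theorem}\label{ThAC}
Under Hypotheses \ref{HypG} and \ref{HypAC}, there is $F\in L^2(m)$ such that $F\in\mathcal Kf(\cdot,\cdot,u_F,v_F)$ $m$-a.e. In particular, if $f$ is continuous in $(y,z)$, then $BSDE(f,g)$ has a Markovian solution.
\end{theorem}

\begin{proof}
We follow the approximation scheme of \cite{HLP}. The estimate \eqref{trunc} below takes the place of domination.

We may take $\nu=m$. Indeed, there is a Borel set $N$ with $m(N)=0$ and $1_{N^c}\nu\ll m$, and \eqref{mU} gives $U(s,x;N)=0$ for $m$-a.e.\ $(s,x)$.

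Let $f_j$ be the convolution in $(y,z)$ of $f1_{\{|f|\le j\}}$ with a smooth probability density supported in the ball of radius $1/j$. It is Lipschitz in $(y,z)$, and it satisfies Hypothesis \ref{HypG} with $\eta+2K$ in place of $\eta$. Let $(Y^j,Z^j)=(u_j,v_j)(\cdot,X)$ be the solution given by Remark \ref{RemFix}, and set $F_j:=f_j(\cdot,\cdot,u_j,v_j)$. It\^o's formula for $e^{\beta t}|Y^j_t|^2$, with $\beta$ large, yields
\begin{equation}\label{apriori}
|Y^j_t|^2+\E\Big[\int_t^T(|Y^j_r|^2+|Z^j_r|^2)dr\Big|\F_t\Big]\le C\varrho(t,X_t),
\end{equation}
where $\varrho:=1+P_{\cdot,T}|g|^2+U\eta^2\in L^1(m)$ and $C$ depends only on $K,T$. Hence $(F_j)$ is bounded in $L^2(m)$ and $|u_j|^2+U|F_j|^2\le C'\varrho$ $m$-a.e. Along a subsequence, $F_j$ converges weakly in $L^2(m)$ to some $F$.

For $m$-a.e.\ $(s,x)$, the measure $U(s,x;\cdot)$ has a density $p$ with respect to $m$, and $D:=\sup_jU|F_j-F|^2(s,x)$ is finite. For every $R>0$,
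\begin{equation}\label{trunc}
|U(F_j-F)(s,x)|\le\Big|\int_{\{p\le R\}}(F_j-F)p\,dm\Big|+\Big(D\int_{\{p>R\}}p\,dm\Big)^{1/2}.
\end{equation}
Letting $j\to\infty$ and then $R\to\infty$ shows that $u_j\to u_F$ $m$-a.e. By dominated convergence this also holds in $L^2(m)$. By \eqref{energy}, $v_j\to v_F$ in $L^2(m)$, hence $m$-a.e.\ along a further subsequence.

Fix a point $(t,x)$ of convergence and $\varepsilon>0$. For large $j$, $F_j(t,x)$ belongs to the closed convex hull of the values of $f(t,x,\cdot,\cdot)$ on the $\varepsilon$-neighbourhood of $(u_F,v_F)(t,x)$. By Mazur's lemma, suitable convex combinations of the tails of $(F_j)$ converge to $F$ $m$-a.e. This proves the inclusion. When $f$ is continuous in $(y,z)$ we have $\mathcal Kf=\{f\}$, and Remark \ref{RemFix} applies.
\end{proof}

\subsection{Diffusions with analytic coefficients}

Suppose that $\mu,\sigma$ are smooth on $O\times\R^d$, where $O$ is an open interval containing $[0,T]$. Let $\sigma_j$ be the columns of $\sigma$, and let $\mathfrak g$ be the Lie algebra generated by the space-time vector fields
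\[
\mathcal A_0:=\partial_t+\Big(\mu-\frac12\sum_j(\sigma_j\cdot\nabla)\sigma_j\Big)\cdot\nabla,\qquad \mathcal A_j:=\sigma_j\cdot\nabla,\quad1\le j\le d'.
\]

\begin{theorem}\label{ThAn}
Assume that $\mu,\sigma$ are real analytic in $(t,x)$, or that they are smooth and $\mathfrak g$ has constant rank. Then Hypothesis \ref{HypAC} holds for every $x_0$. Consequently $BSDE(f,g)$ has a Markovian solution whenever Hypothesis \ref{HypG} holds and $f$ is continuous in $(y,z)$.
\end{theorem}

\begin{proof}
We use hypoellipticity along integral manifolds, in the spirit of \cite{IK}. By Nagano's theorem \cite{N} in the first case, and by Frobenius' theorem in the second, $O\times\R^d$ is partitioned into connected, injectively immersed manifolds, called leaves, whose tangent space at each point $q$ is $\mathfrak g(q)$. Let $\Sigma$ be the leaf through $(0,x_0)$, and let $\nu$ be its Riemannian volume for the induced metric. Since $\Sigma$ is $\sigma$-compact, $\nu$ defines a $\sigma$-finite Borel measure on $O\times\R^d$.

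Fix $(s,x)\in\Sigma$ with $0\le s<T$, and set $\hat X_t:=(t,X^{s,x}_t)$. This process solves the Stratonovich equation with vector fields $\mathcal A_0,\dots,\mathcal A_{d'}$. Almost surely, it also solves the corresponding rough differential equation driven by the Stratonovich lift of $(t,W)$. Such equations have unique local solutions, forward and backward in time, and obey the ordinary chain rule, see \cite[Chapters 7--9]{FH}.

Fix such a path and a time $t_0\in[s,T]$. The vector fields are tangent to the leaf through $\hat X_{t_0}$, so we can solve the rough equation near $t_0$ in a chart of that leaf. By uniqueness, the result coincides with $\hat X$. Thus the leaf containing $\hat X_t$ is locally constant in $t$. It follows that $\hat X$ stays in $\Sigma$ and is continuous for the manifold topology of $\Sigma$. The Stratonovich equation restricted to $\Sigma$ therefore does not explode on $[s,T]$, and its solution is $\hat X$.

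The measure $U(s,x;\cdot)$ is carried by the open subset $\Sigma':=\Sigma\cap\{s<t<T\}$ of $\Sigma$. Set $\mathcal L:=\mathcal A_0+\frac12\sum_{j\ge1}\mathcal A_j^2$. It\^o's formula gives $U(\mathcal L\phi)(s,x)=0$ for all $\phi\in C_c^\infty(\Sigma')$. The adjoint of $\mathcal L$ with respect to $\nu$ has the form
\[\frac12\sum_{j\ge1}\mathcal A_j^2+\Big(-\mathcal A_0+\sum_{j\ge1}c_j\mathcal A_j\Big)+c_0\]
with smooth functions $c_j$. Its vector fields and their brackets span the tangent space of $\Sigma$ at every point, so it is hypoelliptic by H\"ormander's theorem \cite[Theorem 1.1]{H}. Hence $U(s,x;\cdot)$ has a smooth density on $\Sigma'$ with respect to $\nu$. Since $m$ is carried by $\Sigma$, Hypothesis \ref{HypAC} holds, and Theorem \ref{ThAC} applies.
\end{proof}

\section{Smooth diffusions and systems without Markovian solutions}\label{S5}

\subsection{The statement}

In this section $W=(W^1,B)$ is two-dimensional and $\varsigma:[0,T]\to\R$ is bounded and Borel. We set
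\begin{equation}\label{forward}
\xi_t:=\int_0^t\varsigma(r)dW^1_r,\qquad V_t:=\int_0^t\varsigma(r)^2dr,\qquad X_t:=(\xi_t,\cos B_t,\sin B_t).
\end{equation}
The process $X$ solves an SDE in $\R^3$ whose coefficients are affine in the state, and smooth if $\varsigma$ is smooth.

We identify its state space with $E:=\R\times\TT$, where $\TT:=\R/2\pi\mathbb Z$. Points of $E$ are written $(x,\theta)$. The reference measure is $dx\,d\theta$, with $d\theta$ of total mass $1$. The operator $P_{s,t}$ is the Gaussian convolution with variance $V_t-V_s$ in $x$ and variance $t-s$ in $\theta$.

\begin{definition}
A {\bf pause} is a maximal nonempty open subinterval of $]0,T[$ on which $V$ is constant. For intervals, $I<I'$ means that $I$ lies to the left of $I'$.
\end{definition}

If $s<t$ lie in the same pause, $P_{s,t}$ acts on $\theta$ only. If they lie in different pauses, $P_{s,t}$ has a strictly positive density on $E$.

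\begin{hypothesis}\label{HypP}
There is an infinite sequence of pauses $I_1<I_2<\cdots$.
\end{hypothesis}

This is compatible with smoothness. With $\vartheta(y):=e^{-1/y}1_{\{y>0\}}$, it holds for the $C^\infty$ function
\begin{equation}\label{smooth}
\varsigma(t):=\vartheta(T-t)\,\vartheta\Big(\sin\frac1{T-t}\Big),\qquad\varsigma(T):=0.
\end{equation}

\begin{theorem}\label{ThCounter}
Assume Hypothesis \ref{HypP} and let $\varepsilon_0>0$. There is an almost Lipschitz function $f:[0,T]\times\R\times\R^2\to\R^2$, with $|f|\le\varepsilon_0$, such that
\begin{equation}\label{BSDEy}
Y_t=\int_t^Tf(r,\xi_r,Y_r)dr-\int_t^TZ_rdW_r
\end{equation}
has no Markovian solution for the forward process $X$. A fortiori it has none for the forward process $\xi$.
\end{theorem}

\begin{remark}
By Proposition \ref{PropLin}, the system $\partial_tu+\frac12\varsigma(t)^2\partial_x^2u+f(t,x,u)=0$, $u(T,\cdot)=0$, then has no bounded Borel mild solution. In view of \cite{LSM}, two is the smallest possible number of equations.
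\end{remark}

\subsection{Construction of the driver}

\begin{notation}
Let $\lambda$ be the odd function with $\lambda(y)=y(\log y)^2$ for $0<y\le e^{-2}$ and $\lambda(y)=4e^{-2}$ for $y\ge e^{-2}$. For $r\ge0$ and $0<h\le1$, set
\[
\Theta(r):=\int_0^r\frac{dy}{\lambda(y)},\qquad L(h):=\sqrt{1-\log h},\qquad S(x,h):=h\sin\big(L(h)\arctan x\big).
\]
Extend $S$ by $S(x,h):=0$ for $h\le0$ and $S(x,h):=S(x,1)$ for $h\ge1$.
\end{notation}

The function $\lambda$ is nondecreasing, almost Lipschitz and bounded by $1$. The integral defining $\Theta$ converges, so $\Theta$ is a homeomorphism of $\R_+$, and $\Theta^{-1}(c)\le c$. The function $S$ is bounded by $1$. It is Lipschitz, because $hL(h)$ and $hL'(h)$ are bounded on $]0,1]$.

For each $k\ge1$, choose seven disjoint nondegenerate compact intervals
\[
J^k_7<J^k_6<J^k_5\ \text{ in } I_{2k},\qquad J^k_4<J^k_3<J^k_2<J^k_1\ \text{ in } I_{2k+1}.
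\]
They form the {\bf block} $k$. A backward equation meets them in the order $J^k_1,\dots,J^k_7$, after it has gone through block $k+1$. For each of these intervals $J$, let $\kappa_J$ be a smooth probability density on $\R$ which is positive exactly on the interior of $J$.

List all the intervals from left to right as $J_{(1)}<J_{(2)}<\cdots$. Choose inductively constants $c_J\in\,]0,1/2]$ such that
\begin{equation}\label{constants}
c_{J_{(j)}}\|\kappa_{J_{(j)}}\|_{C^1}\le2^{-j-1}\varepsilon_0,\qquad c_{J_{(j+1)}}\le\tfrac12\Theta^{-1}(c_{J_{(j)}}).
\end{equation}
Since $\Theta^{-1}(c)\le c$, this implies
\begin{equation}\label{tails}
\sum_Jc_J\le1,\qquad\sum_{J'>J}c_{J'}\le\Theta^{-1}(c_J).
\end{equation}
We write $c^k_i,\kappa^k_i$ when $J=J^k_i$, and we set $\gamma_k:=\Theta^{-1}(c^k_3)\in\,]0,1]$.

Let $\varphi_k:\R\to[0,1]$ be nondecreasing $1$-Lipschitz functions which are positive exactly on $]0,\infty[$. They will be chosen at the end of the proof. In block $k$ we name the two coordinates $(h,w):=(y_1,y_2)$ if $k$ is odd, and $(h,w):=(y_2,y_1)$ if $k$ is even. Thus the $h$ of block $k$ is the $w$ of block $k+1$. We define
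\[f(t,x,y):=\sum_{k\ge1}\sum_{i=1}^7c^k_i\kappa^k_i(t)\,G^k_i(x,y),\]
where the components of $G^k_i$ are as follows.
\[
\begin{array}{c|c|c|l}
i&h\text{-component}&w\text{-component}&\text{purpose}\\\hline
1&0&-\lambda(w)&\text{erase }w\\
2&0&S(x,h)&\text{create a small oscillation}\\
3&-\lambda(h)&\lambda(w)&\text{erase }h\text{, amplify }w\\
4&(\gamma_k-|w|)^+&0&\text{test the size of }w\\
5&|w|\wedge1&0&\text{test the averages of }w\\
6&0&-\lambda(w)&\text{erase }w\\
7&0&(1-|x|)^+\varphi_k(h)&\text{pass on the result}
\end{array}
\]
All entries are bounded by $1$, and their H\"older norms of any given order less than $1$ are bounded uniformly in $k$. By \eqref{constants}, $f$ is almost Lipschitz and $|f|\le\varepsilon_0$, whatever the functions $\varphi_k$.

The plan of the proof is the following. Each block passes a mass $M_k$ to the block on its left. This mass is positive, because no function passes both tests exactly. A small incoming mass forces $w$ to oscillate rapidly between $\pm\gamma_k$, and then $w$ nearly passes both tests. If $\varphi_k$ is flat enough at $0$, this gives $0<M_k<M_{k+1}$, whereas $M_k$ must tend to $0$.

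\subsection{Nonexistence of a solution}

Suppose that \eqref{BSDEy} has a Markovian solution, for some choice of the $\varphi_k$. We take the version $u$ given by \eqref{mild}, so that $Y_t=u(t,X_t)$ a.s.\ for every $t$. From $I_2$ onwards, the law of $X_t$ is equivalent to $dx\,d\theta$. Convolutions preserve a.e.\ equality, so for all $s\le t$ in that range,
\begin{equation}\label{duhamel}
u(s)=P_{s,t}u(t)+\int_s^tP_{s,r}\big[f(r,\cdot,u(r))\big]dr\quad\text{a.e.\ on }E.
\end{equation}
Relations between functions on $E$ are understood a.e. By \eqref{tails}, both components of $u$ are bounded by $1$, and they are bounded by $\Theta^{-1}(c_J)$ at the right endpoint of each interval $J$. Within block $k$ we denote them by $h$ and $w$ as above.

The proof of the following comparison lemma is in Appendix \ref{AppA}.

\begin{lemma}\label{LemComp}
Let $J=[s,t]$ be one of the intervals $J^k_i$, and let $y$ be a component of $u$.
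\begin{enumerate}
\item If the entry of the table for $y$ is $-\lambda(y)$, then $y(s)=0$.
\item Suppose that the entry is $\lambda(y)$. Let $A\subset\R$ be Borel, $e\in\{-1,1\}$ and $0<\delta\le\delta'$. If $\delta\le e\,y(t)\le\delta'$ on $A\times\TT$, then
\[\Theta^{-1}(c_J)\le e\,y(s)\le\Theta^{-1}\big(c_J+\Theta(\delta')\big)\quad\text{on }A\times\TT.\]
\end{enumerate}
\end{lemma}

For $r\in J^k_7$ we set
\[
q_k(r,x,\theta):=c^k_7\kappa^k_7(r)(1-|x|)^+\varphi_k\big(h(r,x,\theta)\big),\qquad M_k:=\int_{J^k_7}\int_Eq_k\,dx\,d\theta\,dr.
\]
Then $0\le M_k\le c^k_7$. Item 1 of Lemma \ref{LemComp}, applied on $J^{k+1}_6$ and $J^k_3$, together with \eqref{duhamel}, gives the following identities in block $k$:
\begin{align}
h(t)&=\int_{J^{k+1}_7}P_{t,r}q_{k+1}(r)\,dr,&&t\in J^k_2,\label{hin}\\
w(t)&=P_{t,r}w(r),&&t\in J^k_5,\ r\in J^k_4,\label{wfree}\\
h(t)&=c^k_4\int_{J^k_4}\kappa^k_4(r)P_{t,r}(\gamma_k-|w(r)|)^+dr\notag\\
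&\qquad+c^k_5\int_{J^k_5}\kappa^k_5(r)P_{t,r}|w(r)|\,dr,&&t\in J^k_7.\label{hout}
\end{align}

\begin{lemma}\label{LemPos}
For every $k\ge1$ we have $M_k>0$.
\end{lemma}

\begin{proof}
Suppose that $M_k=0$. Then both nonnegative terms in \eqref{hout} vanish for a.e.\ $(t,x,\theta)\in J^k_7\times\,]{-1},1[\,\times\TT$.

In the first term, $P_{t,r}$ has a positive density on $E$. Hence $|w(r)|\ge\gamma_k$ on $E$ for a.e.\ $r\in J^k_4$. In the second term, $P_{t,r}$ acts on $\theta$ only, with a positive density. Hence $w(t')=0$ on $]{-1},1[\,\times\TT$ for a.e.\ $t'\in J^k_5$. Fix such times $r$ and $t'$.

View $w(r)$ as a bounded function on $\R^2$. By \eqref{wfree}, $w(t')$ is its convolution with a nondegenerate Gaussian density. This convolution is real analytic and vanishes on an open set, so it vanishes everywhere. The Fourier transform of a Gaussian density has no zero, so the tempered distribution $w(r)$ is zero. This contradicts $|w(r)|\ge\gamma_k$.
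\end{proof}

\begin{lemma}\label{LemSmall}
For every $k\ge1$ there is a nondecreasing function $\delta_k:\,]0,1]\to\,]0,1]$, which depends neither on the functions $\varphi_j$ nor on the solution, such that
\[
M_{k+1}\le\delta_k(\varepsilon)\quad\Longrightarrow\quad h\le\varepsilon\ \text{ on }J^k_7\times[-1,1]\times\TT.
\]
\end{lemma}

\begin{proof}
Write $M:=M_{k+1}$, which is positive by Lemma \ref{LemPos}, and set $\Lambda:=L(M)$. Fix $R>1$.

For $t\in J^k_2$ and $r\in J^{k+1}_7$, the density of $P_{t,r}$ from a point with $|x|\le R$ to a point with $|x'|\le1$ lies between $C^{-1}$ and $C$. Here $C\ge2$ depends only on $R$, $V$ and the two intervals. By \eqref{hin},
\[C^{-1}M\le h\le CM\quad\text{on }J^k_2\times[-R,R]\times\TT.\]
Assume that $CM\le1$. On the same set, $|L(h)^2-\Lambda^2|\le\log C$, so $|L(h)-\Lambda|\le\Lambda^{-1}\log C$ and
\[\big|\sin(L(h)\arctan x)-\sin(\Lambda\arctan x)\big|\le2\Lambda^{-1}\log C.\]
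Define $e(x):={\rm sign}\,\sin(\Lambda\arctan x)$ and
\[
A:=\{x\in[-R,R]:|\sin(\Lambda\arctan x)|>4\Lambda^{-1}\log C\}.
\]
On $J^k_2\times A\times\TT$, the function $e(x)S(x,h)$ lies between a positive constant and $CM$.

The intervals $J^k_1,\dots,J^k_4$ lie in one pause, during which $x$ is only a parameter. By item 1 of Lemma \ref{LemComp}, $w$ vanishes at the left endpoint of $J^k_1$. By \eqref{duhamel}, at the right endpoint of $J^k_3$ the function $ew$ lies between a positive constant and $CM$ on $A\times\TT$. We apply item 2 of Lemma \ref{LemComp} to the two sets $A\cap\{e=\pm1\}$ and obtain
\[
|w-\gamma_ke|\le\omega:=\Theta^{-1}\big(c^k_3+\Theta(CM)\big)-\gamma_k\quad\text{on }J^k_4\times A\times\TT.
\]
For $x\notin A$ we have $|w-\gamma_ke|\le2$.

Let $Q$ be the Gaussian convolution on $\R$ whose variance is the increment of $V$ from $I_{2k}$ to $I_{2k+1}$. For $t\in I_{2k}$ and $r\in J^k_4$,
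\[P_{t,r}|w(r)-\gamma_ke|\le\omega+2Q1_{A^c}.\]
Since $(\gamma_k-|w|)^+\le|w-\gamma_ke|$, this bounds the first term of \eqref{hout}. By \eqref{wfree} it also gives $|w|\le\omega+2Q1_{A^c}+|Qe|$ on $J^k_5\times E$. That bound depends only on $x$, so it holds for the second term of \eqref{hout} as well. Altogether,
\begin{equation}\label{hbound}
h\le2\omega+4Q1_{A^c}+|Qe|\quad\text{on }J^k_7\times E.
\end{equation}

The right-hand side depends on the solution and on the $\varphi_j$ only through $M$. Let $M\to0$ with $R$ fixed. Then $\omega\to0$ and $\Lambda\to\infty$. The change of variable $x'=\arctan x$ shows that the measure of $[-R,R]\setminus A$ tends to $0$, and that $e\to0$ weakly$^*$ in $L^\infty(\R)$. The functions $Qe$ are equi-Lipschitz, so they tend to $0$ uniformly on $[-1,1]$.

The supremum over $[-1,1]$ of the right-hand side of \eqref{hbound} therefore has upper limit at most $4\sup_{[-1,1]}Q1_{[-R,R]^c}$. This is less than $\varepsilon$ for $R$ large, so some threshold in $]0,1]$ has the required property. We take $\delta_k(\varepsilon)$ to be half the supremum of such thresholds, which is nondecreasing in $\varepsilon$.
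\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCounter}]
Since the $\delta_k$ do not depend on the $\varphi_j$, we may choose
\[\varphi_k(y):=\int_0^{y^+\wedge1}\delta_k(\varepsilon/2)\,d\varepsilon.\]
These functions have the required properties, and $\varphi_k(y)\le\delta_k(y/2)$ for $0<y\le1$.

Suppose that a Markovian solution exists. Let $H_k$ be the essential supremum of $h$ on $J^k_7\times[-1,1]\times\TT$. By Lemma \ref{LemPos}, $0<H_k\le1$. The conclusion of Lemma \ref{LemSmall} fails for $\varepsilon=H_k/2$, so
\[M_{k+1}>\delta_k(H_k/2)\ge\varphi_k(H_k)\ge M_k.\]
Thus $(M_k)$ is positive and increasing. But $M_k\le c^k_7\to0$, a contradiction.
\end{proof}

\subsection{A driver depending only on $z$}

We now take as unknowns the products $u\psi$, with $\psi=(\cos\theta,\sin\theta)$, which appear in the decoupled system of \cite{BR}. We identify $\R^4$ with $\mathbb C^2$. For $z\in\R^{4\times2}$, let $\zeta\in\mathbb C^2$ be its second column, the one integrated against $B$. With $f$ from Theorem \ref{ThCounter}, set
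\begin{equation}\label{ftilde}
\tilde f(t,x,\theta,\zeta):=e^{\mathrm i\theta}\Big(f(t,x,q)+\frac q2-\mathrm ip\Big),\qquad\text{where }p+\mathrm iq:=e^{-\mathrm i\theta}\zeta,\quad p,q\in\R^2.
\end{equation}
This driver is continuous, does not depend on $y$, and satisfies $|\tilde f|\le\varepsilon_0+|\zeta|$.

\begin{proposition}\label{PropZ}
$BSDE(\tilde f,0)$ has no Markovian solution for the forward process $X$.
\end{proposition}

\begin{proof}
Let $\tilde Y$ be the first component of a Markovian solution, and let $\zeta$ be its integrand against $B$. Write $e^{-\mathrm iB}\tilde Y=Y+\mathrm iN$ and $e^{-\mathrm iB}\zeta=p+\mathrm iq$, with $\R^2$-valued processes. Integration by parts gives
\begin{align*}
dY_t&=\big(-f(t,\xi_t,q_t)+\tfrac12(q_t-Y_t)\big)dt+(p_t+N_t)dB_t+Z'_tdW^1_t,\\
dN_t&=-\tfrac12N_t\,dt+(q_t-Y_t)dB_t+Z''_tdW^1_t,
\end{align*}
where all the integrands are square integrable functions of $(t,X_t)$. The process $e^{t/2}N_t$ is a martingale which vanishes at $T$. Hence $N=0$, and therefore $q=Y$ $dt\otimes d\PP$ a.e. The first line then provides a Markovian solution of \eqref{BSDEy}, contrary to Theorem \ref{ThCounter}.
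\end{proof}

\section{Applications}\label{S6}

\subsection{Time-changed Brownian motion}

\begin{theorem}\label{ThClock}
Let $d=d'=1$ and $X_t=\int_0^t\varsigma(r)dW_r$, with $\varsigma$ bounded and Borel. The following are equivalent.
\begin{enumerate}
\item There is no infinite sequence of pauses $I_1<I_2<\cdots$.
\item For every $n$ and every $(f,g)$ satisfying Hypothesis \ref{HypG}, with $f$ continuous in $(y,z)$, $BSDE(f,g)$ has a Markovian solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{ThCounter} shows that 2 implies 1.

Assume 1, and order the Markovian solutions on intervals $[s,T]$ by extension. The estimate \eqref{apriori} holds for all of them, so their sources $F$ are bounded in $L^2(m)$. Given a chain, we glue its sources along a sequence of left endpoints tending to their infimum, and Proposition \ref{PropLin} provides an upper bound. By Zorn's lemma there is a maximal solution. Let $[s,T]$ be its interval, so that $Y_s=u(s,X_s)\in L^2$.

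Suppose that $s>0$. There is $s'<s$ such that $]s',s[$ either meets no pause or is contained in a pause. Otherwise every left neighbourhood of $s$ would meet a pause ending before $s$, which would contradict 1.

In the first case $V$ is strictly increasing on $[s',s]$, so the potentials on that interval are absolutely continuous with respect to Lebesgue measure. The proof of Theorem \ref{ThAC} applies on $[s',s]$, with $U$ and $m$ restricted to that interval and with terminal function $u(s,\cdot)$.

In the second case $X$ is constant on $[s',s]$. For a.e.\ $x$ with respect to the law of $X_s$, Carath\'eodory's theorem gives a solution on $[s',s]$ of
\[y(t)=u(s,x)+\int_t^sf(r,x,y(r),0)\,dr.\]
By measurable selection we choose it as a Borel function $y(t,x)$. Then $Y_t:=y(t,X_t)$ and $Z:=0$ solve the equation on $[s',s]$, and $\sup_t|Y_t|\in L^2$ by Gronwall's lemma.

In both cases the solution extends to $[s',T]$, contrary to maximality. Hence $s=0$.
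\end{proof}

In particular, Hypothesis \ref{HypAC} is not necessary for existence. It fails as soon as there is one pause on which $V>0$, whereas Theorem \ref{ThClock} allows infinitely many pauses accumulating from the right.

\subsection{Nonzero-sum stochastic differential games}

We return to a general forward diffusion and consider games in the weak formulation, as in \cite{HLP,HM1}. There are $n$ players, whose action sets $A_i$ are compact subsets of Euclidean spaces, and $A:=\prod_iA_i$. The functions $b(t,x,a)\in\R^{d'}$, $r_i(t,x,a)$ and $g_i(x)$ are bounded, Borel, and continuous in $a$.

For a progressive $A$-valued process $\alpha$, let $\PP^\alpha$ have density $\mathcal E\big(\int b(t,X_t,\alpha_t)\cdot dW_t\big)_T$ with respect to $\PP$. Under $\PP^\alpha$ the drift of $X$ is $\mu+\sigma b$. Player $i$ maximizes
\[\mathcal J_i(\alpha):=\E^\alpha\Big[g_i(X_T)+\int_0^Tr_i(t,X_t,\alpha_t)dt\Big].\]
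The Hamiltonians are $\mathcal H_i(t,x,z,a):=z_i\cdot b(t,x,a)+r_i(t,x,a)$, where $z_i$ is the $i$-th row of $z$. We denote by $\mathcal N(t,x,z)$ the set of Nash points of the static game with payoffs $\mathcal H_i(t,x,z,\cdot)$.

\begin{definition}
A Borel function $\mathbf a:[0,T]\times\R^d\to A$ is a {\bf Markovian Nash equilibrium} if no player can increase her payoff by changing her component of $\alpha_t=\mathbf a(t,X_t)$.

The game satisfies the {\bf generalized Isaacs condition} if there is a Borel selector $a^*(t,x,z)\in\mathcal N(t,x,z)$ such that $\mathcal H(t,x,z,a^*(t,x,z))$ is continuous in $z$.
\end{definition}

The next lemma is the usual verification argument. Its proof shows that it makes no difference whether deviations are progressive or Markovian.

\begin{lemma}\label{LemVer}
Let $\mathbf a$ be Borel, and let $(u,v)$ be the Markovian solution of the linear BSDE with driver $\mathcal H(t,x,z,\mathbf a(t,x))$ and terminal function $g$. Then $\mathbf a$ is a Markovian Nash equilibrium if and only if $\mathbf a\in\mathcal N(\cdot,\cdot,v)$ $m$-a.e.
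\end{lemma}

\begin{proof}
Let $Z:=v(\cdot,X)$. The density of $\PP^\alpha$ is in $L^2$, so the integral of $Z$ against the $\PP^\alpha$-Brownian motion is a $\PP^\alpha$-martingale. Girsanov's theorem then gives, for every $\alpha$,
\[
\mathcal J_i(\alpha)-\mathcal J_i(\mathbf a(\cdot,X))=\E^\alpha\int_0^T\big[\mathcal H_i(t,X_t,Z_t,\alpha_t)-\mathcal H_i(t,X_t,Z_t,\mathbf a(t,X_t))\big]dt.
\]
This proves sufficiency. For necessity, let player $i$ deviate to a Borel maximizer of $a_i\mapsto\mathcal H_i(t,x,v(t,x),a_i,\mathbf a_{-i}(t,x))$. The integrand is then nonnegative, so it must vanish a.e. We conclude because $\PP^\alpha$ is equivalent to $\PP$.
\end{proof}

\begin{theorem}\label{ThGameYes}
Assume Hypothesis \ref{HypAC}, which holds in particular if $\mu,\sigma$ are real analytic. A Markovian Nash equilibrium exists in each of the following cases.
\begin{enumerate}
\item The generalized Isaacs condition holds.
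\item The sets $A_i$ are convex, and $b$ and the $r_i$ are affine in $a$.
\end{enumerate}
\end{theorem}

The second case includes bang-bang games, and mixed strategies in games with finitely many actions and additively separated data.

\begin{proof}
In case 1, Theorem \ref{ThAC} gives a Markovian solution $(u,v)$ for $f:=\mathcal H(\cdot,a^*)$. Lemma \ref{LemVer} applies to $\mathbf a:=a^*(\cdot,\cdot,v)$.

In case 2, the best replies of a player do not depend on the actions of the others. So $\mathcal N$ is nonempty, compact, convex and upper semicontinuous in $z$, and it has a Borel selector $a^*$. The set $\mathcal H(t,x,z,\mathcal N(t,x,z))$ is also compact, convex and upper semicontinuous in $z$. It therefore contains $\mathcal Kf(t,x,z)$, where $f:=\mathcal H(\cdot,a^*)$. Let $F$ be given by Theorem \ref{ThAC}. Measurable selection provides $\mathbf a\in\mathcal N(\cdot,\cdot,v_F)$ such that $\mathcal H(\cdot,\cdot,v_F,\mathbf a)=F$ $m$-a.e., and Lemma \ref{LemVer} applies again.
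\end{proof}

Analyticity cannot be replaced by smoothness. To prove this we need a bound on the integrand against $B$, which is established in Appendix \ref{AppB}.

\begin{lemma}\label{LemGrad}
Let $X$ be given by \eqref{forward}, let $g=0$ and $F\in L^2(m)$, and let $\zeta$ be the second column of $v_F$. If $|F|\le\varepsilon_0+5|\zeta|$ $m$-a.e., then $|\zeta|\le C_T\varepsilon_0$ $m$-a.e., where $C_T$ depends only on $T$.
\end{lemma}

\begin{theorem}\label{ThGameNo}
Let $X$ be the diffusion with $C^\infty$ coefficients given by \eqref{forward} and \eqref{smooth}. There is a game with four players, $A_i=[-1,1]^2$ and $g=0$, which has the following properties.
\begin{enumerate}
\item The function $b$ is linear in the actions. Each $r_i$ is almost Lipschitz, and is a strictly concave quadratic function of the action of player $i$.
\item The set $\mathcal N(t,x,z)$ consists of one point, which is a Lipschitz function of $z$ alone. In particular, the generalized Isaacs condition holds.
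\item There is no Markovian Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon_0\le1/C_T$, and let $\tilde f=(\tilde f_1,\dots,\tilde f_4)$ be given by \eqref{ftilde}. We extend it to states in $\R^3$ by replacing $\cos\theta$ and $\sin\theta$ with the last two coordinates, truncated to $[-1,1]$.

Indices are taken modulo $4$. Player $i$ chooses $(a_i,\hat a_i)\in[-1,1]^2$. Let $a^{(i)}$ be the vector $(a_1,\dots,a_4)$ with its $i$-th entry replaced by $\hat a_{i+1}$. It depends only on the actions of the other players. We define
\begin{gather*}
b:=\Big(0,\sum_ja_j\Big),\qquad r_i:=-\tfrac12a_i^2-(\hat a_i-a_{i-1})^2+\rho_i(t,x,\theta,a^{(i)}),\\
\rho_i(t,x,\theta,a):=\tilde f_i(t,x,\theta,a)+\tfrac12a_i^2-a_i\sum_ja_j.
\end{gather*}
Item 1 holds by construction.

Let $\bar\zeta_i$ be the projection of $\zeta_i$ onto $[-1,1]$. In the static game, the unique best reply of player $i$ is $a_i=\bar\zeta_i$, $\hat a_i=a_{i-1}$. This proves item 2. At the Nash point we have $a^{(i)}=\bar\zeta$ for every $i$, so the Hamiltonians are
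\[
\mathcal H^*_i(t,x,\theta,\zeta)=\tilde f_i(t,x,\theta,\bar\zeta)+(\zeta_i-\bar\zeta_i)\sum_j\bar\zeta_j.
\]
Thus $|\mathcal H^*|\le\varepsilon_0+5|\zeta|$, and $\mathcal H^*=\tilde f$ when $|\zeta|\le1$.

By Lemma \ref{LemVer}, a Markovian Nash equilibrium would give a Markovian solution of $BSDE(\mathcal H^*,0)$. By Lemma \ref{LemGrad}, that solution would satisfy $|\zeta|\le1$ a.e. It would then be a Markovian solution of $BSDE(\tilde f,0)$, contrary to Proposition \ref{PropZ}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{LemComp}}\label{AppA}

Write $c:=c_J$ and $\kappa:=\kappa_J$. Let $Y$ now denote the component of the solution corresponding to $y$. It is bounded, and its martingale part is square integrable. Since the laws of $X_s$ and $X_t$ are equivalent to $dx\,d\theta$, it is enough to prove the statements for $Y_s$.

\smallskip
1. On $J$ the drift of $Y$ is $c\kappa\lambda(Y)$, and $|Y_t|\le\Theta^{-1}(c)$ by \eqref{tails}. The function $\bar y(r):=\Theta^{-1}(c\int_s^r\kappa)$ satisfies $\bar y'=c\kappa\lambda(\bar y)$, $\bar y(s)=0$ and $\bar y(t)=\Theta^{-1}(c)$.

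Since $\lambda$ is nondecreasing, Tanaka's formula shows that $(Y-\bar y)^+$ is a submartingale on $J$. It vanishes at $t$, so $Y_s\le0$. Since $\lambda$ is odd, the same argument applies to $-Y$.

\smallskip
2. By oddness we may take $e=1$. On $J$ the drift of $Y$ is $-c\kappa\lambda(Y)$. For $a\in\{\delta,\delta'\}$, the function
\[y_a(r):=\Theta^{-1}\Big(\Theta(a)+c\int_r^t\kappa\Big)\]
satisfies $y_a'=-c\kappa\lambda(y_a)$, $y_a(t)=a$ and $y_a\ge\delta$.

The function $\lambda$ is bounded on $\R$ and Lipschitz on $[\delta/2,\infty[$. Hence $|\lambda(y')-\lambda(y'')|\le C_\delta|y'-y''|$ for all $y'\in\R$ and $y''\ge\delta$. It follows that $Y-y_a$ has drift $-\beta(Y-y_a)$ for some bounded progressive process $\beta$, so that
\[Y_s-y_a(s)=\E\big[e^{\int_s^t\beta_rdr}(Y_t-a)\big|\F_s\big].\]
Since $J$ lies in a pause, $\xi_t=\xi_s$. On the $\F_s$-measurable event $\{\xi_s\in A\}$ we thus have $\delta\le Y_t\le\delta'$, and hence $y_\delta(s)\le Y_s\le y_{\delta'}(s)$. Finally, $y_\delta(s)\ge\Theta^{-1}(c)$. \qed

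\section{Proof of Lemma \ref{LemGrad}}\label{AppB}

Write $\zeta_t:=\zeta(t,X_t)$ and $F_t:=F(t,X_t)$. Suppose first that $F$ is smooth with compact support in $[0,T]\times E$. The Clark--Ocone formula and a Gaussian integration by parts give
\[
\zeta_t=\int_t^T\E[\partial_\theta F(r,X_r)|\F_t]\,dr=\int_t^T\E\Big[\frac{B_r-B_t}{r-t}F_r\Big|\F_t\Big]dr.
\]
Two applications of the Cauchy--Schwarz inequality yield
\begin{equation}\label{volterra}
|\zeta|^2\le\mathcal R(|F|^2),\qquad\text{where }(\mathcal R\phi)_t:=2\sqrt T\int_t^T(r-t)^{-1/2}\,\E[\phi_r|\F_t]\,dr.
\end{equation}
The operator $\mathcal R$ is positive. By the tower property, $\mathcal R^j$ has the same form, with kernel $(2\sqrt{\pi T})^j(r-t)^{j/2-1}/\Gamma(j/2)$. Its norm on $L^1(dt\otimes d\PP)$ and on $L^\infty(dt\otimes d\PP)$ is therefore at most $(2\sqrt\pi\,T)^j/\Gamma(1+j/2)$.

Both sides of \eqref{volterra} are continuous functions of $F\in L^2(m)$ with values in $L^1(dt\otimes d\PP)$. By density, \eqref{volterra} holds for every $F\in L^2(m)$.

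The assumption of the lemma now gives $|\zeta|^2\le50\,\mathcal R(\varepsilon_0^2+|\zeta|^2)$. Iterating,
\[|\zeta|^2\le\varepsilon_0^2\sum_{j=1}^N(50\mathcal R)^j1+(50\mathcal R)^N|\zeta|^2.\]
The last term tends to $0$ in $L^1$ as $N\to\infty$. The series converges in $L^\infty$, with a bound depending only on $T$. \qed

\begin{thebibliography}{99}
\bibitem{BR} A.~Barrasso and F.~Russo. Martingale driven BSDEs, PDEs and other related deterministic problems. {\it Stochastic Process. Appl.}, 133:193--228, 2021.
\bibitem{BG} V.~S. Borkar and M.~K. Ghosh. Stochastic differential games: occupation measure based approach. {\it J. Optim. Theory Appl.}, 73:359--385, 1992.
\bibitem{D} J.~Dieudonn\'e. Deux exemples singuliers d'\'equations diff\'erentielles. {\it Acta Sci. Math. (Szeged)}, 12:38--40, 1950.
\bibitem{EPQ} N.~El Karoui, S.~Peng and M.~C. Quenez. Backward stochastic differential equations in finance. {\it Math. Finance}, 7:1--71, 1997.
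\bibitem{FH} P.~K. Friz and M.~Hairer. {\it A Course on Rough Paths}. Springer, second edition, 2020.
\bibitem{G} A.~N. Godunov. Peano's theorem in Banach spaces. {\it Funct. Anal. Appl.}, 9:53--55, 1975.
\bibitem{HLP} S.~Hamad\`ene, J.-P. Lepeltier and S.~Peng. BSDEs with continuous coefficients and stochastic differential games. In {\it Backward Stochastic Differential Equations}, Pitman Res. Notes Math. Ser. 364, pages 115--128. Longman, 1997.
\bibitem{HM1} S.~Hamad\`ene and R.~Mu. Existence of Nash equilibrium points for Markovian nonzero-sum stochastic differential games with unbounded coefficients. arXiv:1308.5882, 2013.
\bibitem{HM2} S.~Hamad\`ene and R.~Mu. On the bang-bang type Nash equilibrium point for Markovian nonzero-sum stochastic differential game. arXiv:1412.1214, 2014.
\bibitem{HSW} S.~Hamad\`ene, H.~Shi and Z.~Wu. Multidimensional infinite-horizon Markovian backward stochastic differential equations with continuous coefficients and nonzero-sum differential games. arXiv:2610.37141, 2026.
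\bibitem{H} L.~H\"ormander. Hypoelliptic second order differential equations. {\it Acta Math.}, 119:147--171, 1967.
\bibitem{IK} K.~Ichihara and H.~Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. {\it Z. Wahrsch. Verw. Gebiete}, 30:235--254, 1974.
\bibitem{LSM} J.-P. Lepeltier and J.~San Mart\'in. Backward stochastic differential equations with continuous coefficient. {\it Statist. Probab. Lett.}, 32:425--430, 1997.
\bibitem{LM} Y.~J. Levy and A.~McLennan. Corrigendum to ``Discounted stochastic games with no stationary Nash equilibrium: two examples''. {\it Econometrica}, 83:1237--1252, 2015.
\bibitem{N} T.~Nagano. Linear differential systems with singularities and an application to transitive Lie algebras. {\it J. Math. Soc. Japan}, 18:398--404, 1966.
\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. {\it Systems Control Lett.}, 14:55--61, 1990.
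\bibitem{XZ} H.~Xing and G.~\v Zitkovi\'c. A class of globally solvable Markovian quadratic BSDE systems and applications. {\it Ann. Probab.}, 46:491--550, 2018.
\end{thebibliography}

\end{document}
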